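\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Ramanujam's theorem in positive characteristic]{On Ramanujam's
characterization of the affine plane in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujam proved that a smooth contractible complex surface which is simply
connected at infinity is the affine plane. We prove that the analogue for \'etale
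cohomology and tame fundamental groups fails in every positive characteristic,
even up to universal homeomorphism. Our counterexamples are explicit factorial
surfaces which receive no nonconstant morphism from the affine line.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth affine surface over an algebraically closed field $k$. For
$k=\mathbb{C}$, Ramanujam proved in \cite{Ra} that $X\simeq\A^2$ if $X$ is
contractible and simply connected at infinity. This is a global counterpart of
Mumford's theorem that a normal surface germ with trivial local fundamental group
is smooth \cite{Mu}. The plane also has an algebraic characterization, as the only
smooth factorial affine surface with constant units and negative logarithmic Kodaira
dimension. Russell showed that this second characterization holds in every
characteristic \cite{Ru}.

Suppose from now on that $k$ has characteristic $p>0$. Ramanujam's statement then
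needs two adjustments. The plane has many Artin--Schreier covers, so one must use
tame fundamental groups. Moreover, the \'etale topology does not see purely
inseparable morphisms. For instance, the smooth surface $x+x^2y=z^p$ is universally
homeomorphic to $\A^2$, although its Picard group is $\Z/p\Z$. The question is
therefore the following: if $X$ is $\ell$-adically acyclic, and its tame fundamental
group and tame fundamental group at infinity are trivial, is $X$ universally
homeomorphic to $\A^2$? Is it at least dominated by $\A^2$? The local form of this
problem goes back to Artin \cite{Ar}, and it was taken up by Esnault and Viehweg
using fundamental group schemes \cite{EV}. We know of no earlier answer to the
global one.

The answer is negative, even if one adds hypotheses which do detect $p$-torsion
(see Theorem \ref{main} and Remark \ref{many}):

\begin{theorem}\label{intro}
Let $q>1$ be a power of $p$, and let $X\subset\A^4_k$ be defined by
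$$1+x^{q+1}y\,=\,z^{q-1}t,\qquad 1+y^qz\,=\,-x^{q^3-q-1}t.$$
Then $X$ is a smooth rational surface with the following properties.
\begin{enumerate}
\item $\cO(X)^\times=k^\times$, $\Pic(X)=0$, and $H^i_{\text{\rm\'et}}(X,\Z/n\Z)=0$
for all $i>0$ and all $n$ prime to $p$.
\item The tame fundamental group of $X$ and its tame fundamental group at infinity
are trivial.
\item Every tame torsor over $X$ under a finite $k$-group scheme is trivial.
\item Every morphism $\A^1\to X$ is constant.
\end{enumerate}
In particular, $X$ is not dominated by an affine space and is not universally
homeomorphic to $\A^2$.
\end{theorem}

We obtain $X$ from four lines in $\PP^2$ by cutting cycles, a construction used by
tom Dieck and Petrie for complex homology planes \cite{tDP}. The weights are chosen
so that enough branches of the boundary have determinant a power of $p$. Tame covers
do not see such branches, so for them the boundary behaves like a chain. Polynomial
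curves are excluded by differentiation and Frobenius descent, as in the proof of the
$abc$ theorem for polynomials \cite{Ma}.

\section{Preliminaries}

Let $S$ be a smooth projective surface and $D=\sum D_i$ a simple normal crossings
divisor such that $X=S\setminus D$ is affine. Let $Z$ be either $S$ or the formal
completion $\widehat S$ of $S$ along $D$. A \emph{tame cover} of $Z$ is a finite
normal cover which is \'etale outside $D$ and tamely ramified along $D$, in the sense
of \cite{GM}. The tame covers of $S$ are classified by the \emph{tame fundamental
group} $\pi^t(X)$, and those of $\widehat S$ by the \emph{tame fundamental group at
infinity} $\pi^t_\infty(X)$.

For $r\geq1$, possibly divisible by $p$, let $\mathcal{S}_r\to S$ be the stack
obtained by extracting an $r$-th root of every $D_i$. It is smooth and contains $X$
as a dense open substack. We call a torsor over $X$ under a finite group scheme
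\emph{tame} if it extends to a torsor over some $\mathcal{S}_r$; compare \cite{Bo}.

Two $k$-varieties are \emph{universally homeomorphic} if they are linked by a chain
of finite universal homeomorphisms over $k$, in either direction.

The next lemma is a tame form of Mumford's description of the fundamental group of a
plumbing; see \cite{Mu}, \cite{GM} and \cite{CS}. We give a proof of the statement
that we use.

\begin{lemma}\label{plumb}
Assume that $D$ is a tree of smooth rational curves. Let $Y\to Z$ be a connected tame
Galois cover with group $G$. There are subgroups $G_i\subset G$ and elements
$\gamma_i\in G_i$ with the following properties.
\begin{enumerate}
\item The $G_i$ generate $G$.
\item The element $\gamma_i$ is central in $G_i$ and has order prime to $p$. If $D_j$
meets $D_i$, then $\gamma_j\in G_i$.
\item $G_i/\langle\gamma_i\rangle$ is the Galois group of a connected tame cover
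$D_i'\to D_i$ which is unramified outside the nodes of $D$. The class of $\gamma_j$
generates an inertia group over $D_i\cap D_j$.
\item If $G_i$ is abelian, then $\prod_j\gamma_j^{D_i\cdot D_j}=1$, where the product
includes $j=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reduced preimage $D'$ of $D$ is connected. This is clear for $Z=\widehat S$. For
$Z=S$ it holds because $Y\setminus D'$ is an affine surface
\cite[Chapter II, Corollary 6.2]{Ha}.

By Abhyankar's lemma \cite[\S2.3]{GM}, the cover is \'etale locally a disjoint union
of quotients of Kummer covers of degree prime to $p$. Hence the components of $D'$
over a given $D_i$ are smooth and pairwise disjoint. The stabilizer of a point over
$D_i\cap D_j$ is abelian, and is generated by the inertia groups of the two
components through that point.

The group $G$ acts on the connected dual graph of $D'$, and the quotient is the dual
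tree of $D$. Choose a lift of this tree. Let $D_i'$ be the chosen component over
$D_i$, and let $G_i$ be its stabilizer. Then the $G_i$ generate $G$
\cite[Chapter I, \S4.1]{Se}. Fix a compatible system of primitive $n$-th roots of
unity $\zeta_n\in k$, for $n$ prime to $p$. If the inertia group of $D_i'$ has order
$n_i$, let $\gamma_i$ be its generator which acts by $\zeta_{n_i}$ on the conormal
line at the generic point of $D_i'$. This description is invariant under conjugation
by $G_i$, so $\gamma_i$ is central. We have proved (1), (2) and (3).

Suppose that $G_i$ is abelian. As $\PP^1$ is simply connected, $G_i$ is generated by
$\gamma_i$ and the neighbouring $\gamma_j$, so its order $N$ is prime to $p$. The
completion of $Y$ along $D_i'$ is a $G_i$-cover of the completion of $S$ along $D_i$.
For a character $\chi:G_i\to\mu_N$, the $\chi$-eigensheaf $M$ of this cover is
invertible. Multiplication identifies $M^{\otimes N}$ with $\cO(-\sum e_jD_j)$, where
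$\chi(\gamma_j)=\zeta_N^{e_j}$. Taking degrees on $D_i$ gives
$\sum_je_j\,D_i\cdot D_j\equiv0\pmod N$. Thus every $\chi$ kills the product in (4).
\end{proof}

\begin{remark}\label{two}
A connected tame cover of $\PP^1$ which is unramified outside two points is cyclic and
totally ramified at both. So if $D_i'\to D_i$ is unramified outside $D_i\cap D_j$ and
one further point, then $G_i=\langle\gamma_i,\gamma_j\rangle$. In particular $G_i$ is
abelian.
\end{remark}

\section{The main theorem}

\begin{notation}\label{not}
Fix a power $q>1$ of $p$, and put $m=q^3-q-1$. Then $m$ is congruent to $-1$ both
modulo $q$ and modulo $q-1$. Set
$$s_1=x^{q^3}y,\qquad s_2=z^{q-1},\qquad s_3=x^m,\qquad s_4=y^qz^q,$$
$$F\,=\,s_1+s_2+s_3+s_4\,=\,x^m(1+x^{q+1}y)+z^{q-1}(1+y^qz).$$
From now on $X$ is the affine scheme of Theorem \ref{intro}, and $U\subset X$ is the
open subset $xyz\neq0$. Let $P\subset\PP^3$ be the plane
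$\sigma_1+\sigma_2+\sigma_3+\sigma_4=0$. The four lines $L_i=\{\sigma_i=0\}$ in $P$
are in general position.
\end{notation}

\begin{lemma}\label{basic}
Forgetting $t$ identifies $X$ with $\{F=0\}\setminus\{x=z=0\}\subset\A^3$. The map
$[s_1:s_2:s_3:s_4]$ identifies $U$ with $P\setminus\bigcup L_i$. The subschemes
$\{x=0\}$, $\{y=0\}$ and $\{z=0\}$ of $X$ are pairwise disjoint and isomorphic to
$\Gm$. The surface $X$ is smooth and rational, $\cO(X)^\times=k^\times$, and
$\Pic(X)=0$.
\end{lemma}

\begin{proof}
The equations of $X$ imply that $F=0$ and $(x,z)\neq(0,0)$. Where $z$ or $x$ is
invertible, one of the two equations determines $t$ and the other becomes $F=0$. This
proves the first assertion.

The matrix of exponents of $s_1/s_2$, $s_3/s_2$ and $s_4/s_2$ has determinant
\begin{equation}\label{det}
\det\begin{pmatrix}q^3&1&1-q\\ m&0&1-q\\ 0&q&1\end{pmatrix}
\,=\,q^5-q^4-m(q^2-q+1)\,=\,1.
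\end{equation}
So these monomials define an isomorphism from $\Gm^3$ onto the torus of $\PP^3$. This
proves the second assertion.

The three subschemes are given by the equations
$$1+y^qz=0,\qquad x^m+z^{q-1}=0,\qquad 1+x^{q+1}y=0$$
respectively, and in each case the two remaining variables are invertible. So they
are disjoint. They are copies of $\Gm$, the second because $\gcd(m,q-1)=1$. Since $X$
has pure dimension two and these smooth curves are each cut out by one equation, $X$
is smooth and $U$ is dense in it.

Finally, $\Pic(U)=0$, and by \eqref{det} the functions $x,y,z$ form a basis of
$\cO(U)^\times/k^\times$. Their divisors on $X$ are the three components of
$X\setminus U$. Hence $\cO(X)^\times=k^\times$ and $\Pic(X)=0$.
\end{proof}

We now compactify $X$. Given a point $L_i\cap L_j$ and coprime positive integers
$(\alpha,\beta)$, we can repeatedly blow up nodes over this point until the last
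exceptional curve $E$ satisfies $(\ord_EL_i,\ord_EL_j)=(\alpha,\beta)$. The exceptional
curves form a chain joining $L_i$ to $L_j$. They correspond to the rays of a regular
subdivision of the positive quadrant, in which $L_i$, $E$ and $L_j$ have primitive
vectors $(1,0)$, $(\alpha,\beta)$ and $(0,1)$.

Removing $E$ leaves two chains, possibly empty, which we call \emph{twigs}. One is
attached to $L_i$ and the other to $L_j$. The \emph{determinant} of a twig is the
absolute value of the determinant of the vectors of $E$ and of the line to which it
is attached. It is $\beta$ for the twig at $L_i$ and $\alpha$ for the twig at $L_j$.

Let $S\to P$ be obtained by doing this at three points, as follows:
$$\begin{array}{c|c|c|l}
\text{last curve}&\text{point}&(\alpha,\beta)&\text{determinants of the twigs}\\ \hline
E_x&L_1\cap L_3&(q^3,m)&m\text{ at }L_1,\quad q^3\text{ at }L_3\\
E_y&L_1\cap L_4&(1,q)&q\text{ at }L_1,\quad 1\text{ at }L_4\\
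E_z&L_2\cap L_4&(q-1,q)&q\text{ at }L_2,\quad q-1\text{ at }L_4
\end{array}$$
We keep the names $L_i$ for the strict transforms. Let $D$ be the union of the $L_i$
and of all exceptional curves other than $E_x$, $E_y$ and $E_z$. It is a tree of smooth
rational curves, made of the chain $L_1,L_2,L_3,L_4$ and of the twigs.

\begin{lemma}\label{comp}
There is an isomorphism $S\setminus D\simeq X$. The components of $D$ form a basis of
$\Pic(S)$, and the matrix $(D_i\cdot D_j)$ is unimodular.
\end{lemma}

\begin{proof}
View $x,y,z$ as rational functions on $S$. By \eqref{det}, their orders along a curve
are determined by the orders of the $\sigma_i/\sigma_2$. Comparing the table with the
monomials $s_i$, we find that their orders along $E_x$, $E_y$ and $E_z$ are $(1,0,0)$,
$(0,1,0)$ and $(0,0,1)$. So they define a morphism $\varphi:S\setminus D\to X$, which is
an isomorphism over $U$.

Each of the three curves $E\setminus D$ is a copy of $\Gm$. It has a coordinate which
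is the restriction of a monomial in the $\sigma_i/\sigma_2$, and hence of a monomial in
those two of $x,y,z$ which are units along $E$. Thus $\varphi$ maps it nonconstantly to
the corresponding component of $X\setminus U$. A nonconstant morphism $\Gm\to\Gm$ is
surjective. Therefore $\varphi$ is birational, quasi-finite and surjective, and it is an
isomorphism by Zariski's main theorem.

Since $\cO(X)^\times=k^\times$ and $\Pic(X)=0$, the components of $D$ form a basis of
$\Pic(S)$. This lattice is unimodular because $S$ is an iterated blow-up of $\PP^2$.
\end{proof}

\begin{corollary}\label{acyclic}
We have $H^i_{\text{\rm\'et}}(X,\Z/n\Z)=0$ for $i>0$ and $n$ prime to $p$. Moreover,
$H^0(S,\Omega^1_S(\log D))=0$.
\end{corollary}

\begin{proof}
With coefficients in $\Z/n\Z$, neither $S$ nor $D$ has cohomology in odd degree. The
restriction $H^i(S)\to H^i(D)$ is bijective for $i=0$, and also for $i=2$ by Lemma
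\ref{comp}. Hence $H^i_c(X)=0$ for $i\neq4$, and the first assertion follows from
Poincar\'e duality.

As $H^0(S,\Omega^1_S)=0$, the residue sequence identifies $H^0(S,\Omega^1_S(\log D))$
with the kernel of the cycle class map $\bigoplus_ik\,D_i\to H^1(S,\Omega^1_S)$. This map
is injective, since $(D_i\cdot D_j)$ is invertible modulo $p$.
\end{proof}

\begin{proposition}\label{tame}
The groups $\pi^t(X)$ and $\pi^t_\infty(X)$ are trivial.
\end{proposition}

\begin{proof}
Let $G$ be the group of a connected tame Galois cover of $S$ or of $\widehat S$. For a
component $C$ of $D$, write $G_C$, $\gamma_C$ and $C'\to C$ for the data given by Lemma
\ref{plumb}.

Consider a nonempty twig $T_1,\dots,T_h$ of determinant $d$, numbered so that $T_1$
meets the removed curve $E$ and $T_h$ meets a line $L$. Put $T_0=E$ and $T_{h+1}=L$. For
$1\leq j\leq h$, the curve $T_j$ contains at most two nodes of $D$. So Remark \ref{two}
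gives
\begin{equation}\label{twig}
G_{T_j}\,=\,\langle\gamma_{T_j},\gamma_{T_{j+1}}\rangle\,\subset\,G_{T_{j+1}},
\end{equation}
and $G_{T_j}$ is abelian. By Lemma \ref{plumb}(4),
$$\gamma_{T_{j-1}}\,\gamma_{T_j}^{\,T_j\cdot T_j}\,\gamma_{T_{j+1}}\,=\,1,$$
where we put $\gamma_{T_0}=1$ because $E$ is not a component of $D$. The primitive vectors
$v_j$ of the $T_j$ satisfy the same recursion
$$v_{j-1}+(T_j\cdot T_j)\,v_j+v_{j+1}\,=\,0.$$
Orient the plane so that $\det(v_0,v_1)=1$. By induction,
$\gamma_{T_j}=\gamma_{T_1}^{\det(v_0,v_j)}$ for all $j$. In particular
$\gamma_L=\gamma_{T_1}^d$.

Suppose that $d$ is a power of $p$. The order of $\gamma_{T_1}$ is prime to $p$, so
$\langle\gamma_{T_1}\rangle=\langle\gamma_L\rangle$. Then
$\gamma_{T_h}\in\langle\gamma_L\rangle$, which means that $L'\to L$ is unramified at
$L\cap T_h$.

By the table, all twigs have determinant a power of $p$, except possibly one at $L_1$ and
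one at $L_4$. These two lines are the ends of the chain $L_1,L_2,L_3,L_4$. Hence each
$L_i'\to L_i$ is unramified outside a set of two points which includes the points where
$L_i$ meets its neighbours in the chain. By Remark \ref{two},
$$G_{L_i}\,=\,\langle\gamma_{L_i},\gamma_{L_{i+1}}\rangle\,=\,G_{L_{i+1}}\qquad(i=1,2,3).$$
Thus the four groups $G_{L_i}$ are one and the same abelian group. By \eqref{twig} it
contains every $G_C$, so it is equal to $G$.

The relations of Lemma \ref{plumb}(4) now hold in the abelian group $G$ for all components
of $D$. Their matrix is unimodular by Lemma \ref{comp}, so every $\gamma_C$ is trivial.
Therefore $G=\langle\gamma_{L_1},\gamma_{L_2}\rangle$ is trivial.
\end{proof}

To treat infinitesimal group schemes we use the vanishing of differential forms. This is
the logarithmic version of an argument known for projective varieties; compare \cite{Bi}.

\begin{corollary}\label{nori}
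Every tame torsor over $X$ under a finite $k$-group scheme $G$ is trivial.
\end{corollary}

\begin{proof}
Let $Q$ be a $G$-torsor over $\mathcal{S}_r$. Replacing $r$ by a multiple, we may assume
that $p$ divides $r$. A section of $Q$ over $X$ extends to $\mathcal{S}_r$, because $Q$ is
finite over this normal stack. Every nontrivial $G$ has a nontrivial quotient $G/N$ which is
\'etale or of height one, and a section of $Q/N$ reduces $Q$ to an $N$-torsor. By induction
on the order, it suffices to treat these two kinds of groups.

Let $G$ be \'etale. Over the strict henselization of $S$ at the generic point of $D_i$, the
torsor is split by an $r$-th root of a uniformizer. Purely inseparable extensions do not
affect \'etale torsors, so a root of order prime to $p$ already splits it. Thus $Q|_X$
defines a tame cover, and it is trivial by Proposition \ref{tame}.

Let $G$ have height one. Consider a $G$-torsor $\operatorname{Spec}\mathcal{A}$ over a smooth
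$k$-scheme $V$. The $p$-th power map sends $\mathcal{A}$ into $\cO_V$. It gives a canonical
section of the Frobenius pullback of the torsor, and hence a canonical isomorphism of algebras
$$\mathrm{Fr}_V^*\mathcal{A}\,\simeq\,\cO_V\otimes_kk[G^{(p)}].$$
The canonical connection on the left-hand side becomes $d+\theta$, where $\theta$ is a matrix
of regular $1$-forms on $V$. The formation of $\theta$ commutes with pullback. By Cartier's
theorem \cite[Theorem 5.1]{Ka}, the sheaf of horizontal sections is $\mathcal{A}$. If
$\theta=0$, the horizontal sections are those whose coefficients are $p$-th powers. In that
case the counit, followed by extraction of the $p$-th root, is an $\cO_V$-algebra homomorphism
$\mathcal{A}\to\cO_V$, so the torsor is trivial.

Apply this to $Q|_X$. Near a general point of $D_i$, choose coordinates $(u,u')$ with
$D_i=\{u=0\}$. There $\mathcal{S}_r$ has the smooth atlas $u=wv^r$, with coordinates
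$(v,w,u')$ and $w$ invertible. An entry $f\,du/u+g\,du'$ of $\theta$ pulls back to
$f\,dw/w+g\,du'$. This form is regular, since the torsor extends to the atlas. So $f$ and $g$
are regular along $D_i$. Thus the entries of $\theta$ lie in $H^0(S,\Omega^1_S(\log D))$, which
is zero by Corollary \ref{acyclic}.
\end{proof}

\begin{proposition}\label{lines}
Every morphism $\A^1\to X$ is constant.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, such a morphism is a triple of polynomials $a,b,c$ in one variable, where
$a$ and $c$ have no common zero and
\begin{equation}\label{abc}
a^{q^3}b+c^{q-1}+a^m+b^qc^q\,=\,0.
\end{equation}
Suppose that there is a nonconstant one. None of $a,b,c$ is zero, since otherwise the image
would lie in a copy of $\Gm$. Choose the triple so that $\deg a+\deg b+\deg c$ is minimal. If
$a,b,c$ were all $p$-th powers, their $p$-th roots would be a smaller nonconstant solution.
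Hence the derivatives $a',b',c'$ are not all zero. Differentiating \eqref{abc} gives
\begin{equation}\label{der}
a^{m-1}\,(a^{q+2}b'-a')\,=\,c^{q-2}c'.
\end{equation}

Assume that $c'=0$. Then $a^{q+2}b'=a'$, so $a$ divides $a'$. This forces $a'=0$ and then
$b'=0$, a contradiction.

Assume that $c'\neq0$. Since $a$ and $c$ are coprime, \eqref{der} shows that $a^{m-1}$ divides
$c'$. Moreover $m-1-q^2=(q-2)(q^2+q+1)\geq0$. Therefore
$$\deg c\,>\,(m-1)\deg a\,\geq\,q^2\deg a.$$
It follows that $\deg(b^qc^q)=q\deg b+q\deg c$ is strictly larger than each of
$$q^3\deg a+\deg b,\qquad(q-1)\deg c,\qquad m\deg a.$$
These are the degrees of the other three terms of \eqref{abc}, which is again a contradiction.
\end{proof}

\begin{theorem}\label{main}
The surface $X$ has properties {\rm(1)--(4)} of Theorem \ref{intro}. Every morphism from an
affine space to $X$ is constant, and $X$ is not universally homeomorphic to $\A^2$.
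\end{theorem}

\begin{proof}
Property (1) is contained in Lemma \ref{basic} and Corollary \ref{acyclic}. Properties (2), (3)
and (4) are Proposition \ref{tame}, Corollary \ref{nori} and Proposition \ref{lines}. Any two
points of an affine space lie on a line, so (4) gives the second assertion.

For the last assertion, let $Y\to Y'$ be a finite universal homeomorphism of $k$-varieties. It
is enough to show that $Y$ receives a nonconstant morphism from $\A^1$ if and only if $Y'$ does.
One direction follows by composition. Conversely, let $\A^1=\operatorname{Spec}k[u]\to Y'$ be
nonconstant. The normalization of $(Y\times_{Y'}\A^1)_{\rm red}$ is a finite purely inseparable
cover of $\A^1$. It is therefore $\operatorname{Spec}k[u^{1/p^e}]\simeq\A^1$ for some $e\geq0$,
and it maps nonconstantly to $Y$.
\end{proof}

\begin{remark}\label{many}
As $q$ runs through the powers of $p$, we obtain infinitely many isomorphism classes. Indeed,
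each of $L_1,L_2,L_3$ meets three other components of $D$. Every component of a twig has
self-intersection at most $-2$, and so does $L_4$, on which at least $q+1$ points were blown up.
Hence no strict transform of a component of $D$, under further blow-ups on the boundary, is a
$(-1)$-curve meeting at most two other boundary components. It follows that every simple normal
crossings completion of $X$ dominates $S$. So the Picard number of $S$ is an invariant of $X$,
and it is larger than $q$.

We make no claim about the full \'etale fundamental group, including its wild part.
\end{remark}

\begin{thebibliography}{tDP}

\bibitem[Ar]{Ar} M. Artin, Coverings of the rational double points in characteristic $p$, in:
\emph{Complex analysis and algebraic geometry}, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem[Bi]{Bi} I. Biswas, On the fundamental group-scheme, \emph{Bull. Sci. Math.}
\textbf{133} (2009), 477--483.

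\bibitem[Bo]{Bo} N. Borne, Sur les repr\'esentations du groupe fondamental d'une vari\'et\'e
priv\'ee d'un diviseur \`a croisements normaux simples, \emph{Indiana Univ. Math. J.}
\textbf{58} (2009), 137--180.

\bibitem[CS]{CS} S. D. Cutkosky and H. Srinivasan, Local fundamental groups of surface
singularities in characteristic $p$, \emph{Comment. Math. Helv.} \textbf{68} (1993), 319--332.

\bibitem[tDP]{tDP} T. tom Dieck and T. Petrie, Homology planes and algebraic curves,
\emph{Osaka J. Math.} \textbf{30} (1993), 855--886.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, Surface singularities dominated by smooth varieties,
\emph{J. Reine Angew. Math.} \textbf{649} (2010), 1--9.

\bibitem[GM]{GM} A. Grothendieck and J. P. Murre, \emph{The tame fundamental group of a formal
neighbourhood of a divisor with normal crossings on a scheme}, Lecture Notes in Math. 208,
Springer, 1971.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes
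in Math. 156, Springer, 1970.

\bibitem[Ka]{Ka} N. M. Katz, Nilpotent connections and the monodromy theorem: applications of a
result of Turrittin, \emph{Publ. Math. IH\'ES} \textbf{39} (1970), 175--232.

\bibitem[Ma]{Ma} R. C. Mason, \emph{Diophantine equations over function fields}, London Math.
Soc. Lecture Note Ser. 96, Cambridge University Press, 1984.

\bibitem[Mu]{Mu} D. Mumford, The topology of normal singularities of an algebraic surface and a
criterion for simplicity, \emph{Publ. Math. IH\'ES} \textbf{9} (1961), 5--22.

\bibitem[Ra]{Ra} C. P. Ramanujam, A topological characterisation of the affine plane as an
algebraic variety, \emph{Ann. of Math.} \textbf{94} (1971), 69--88.

\bibitem[Ru]{Ru} P. Russell, On affine-ruled rational surfaces, \emph{Math. Ann.} \textbf{255}
(1981), 287--302.

\bibitem[Se]{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
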